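\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp Weyl laws in every bidegree on compact Hermitian complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,h)$ be a compact Hermitian complex space of pure dimension $m$ with arbitrary singularities. We prove that the Friedrichs extension of the Hodge--Kodaira Laplacian on $\reg(X)$ has discrete spectrum in every bidegree, and that it obeys Weyl's law with remainder $O(\lambda^{m-1/2})$. This remainder is optimal already for smooth $X$. The same law holds for the Friedrichs Hodge--de Rham Laplacian, for the Laplacian of any closed extension of $\db$ on $(p,0)$-forms, and for the absolute Hodge--Kodaira Laplacian on $(m,q)$-forms. As an application, the Hodge--Dolbeault operator always has a self-adjoint extension with discrete spectrum.
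\end{abstract}

\noindent\textbf{Keywords}: Hermitian complex space, Hodge--Kodaira Laplacian, canonical bundle, Weyl law, Lipschitz stratification.

\noindent\textbf{Mathematics subject classification}: 32W05, 32S60, 35P20, 58J50.

\tableofcontents

\section*{Introduction}
The Fubini--Study metric turns the regular part of a singular projective variety into an incomplete K\"ahler manifold, in general of unbounded curvature. Since the work of Cheeger, Goresky and MacPherson \cite{CGM} it has been asked how much of the analysis of closed manifolds survives there, and more generally on a compact Hermitian complex space $(X,h)$ of dimension $m$.

For functions, discreteness of the spectrum and eigenvalue bounds were studied in \cite{Na,Gr2,LT,Be2}. For forms, curves are treated in \cite{BL}. For isolated singularities, the $\db$-Neumann operator is compact when $p+q\neq m-1,m$ or $p=0$, see \cite{Ru1,OR}. The closest result that allows arbitrary singularities is the main theorem of Bei \cite[Th. 0.3, Th. 5.1]{Be1}. It says that for every closed extension $\overline{\mathfrak d}$ of $\db$ on $(m,0)$-forms, $\overline{\mathfrak d}^*\overline{\mathfrak d}$ has discrete spectrum, with $\liminf\lambda_kk^{-1/m}>0$ and heat trace $O(t^{-m})$. The later paper \cite{Be3} lists surfaces and isolated singularities as the only cases in which $\db+\db^t$ is known to have a self-adjoint extension with discrete spectrum.

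Our aim is to replace Bei's inequality by a sharp asymptotic formula and to remove the restriction on the bidegree. Let $\cN_L(\lambda)$ be the number of eigenvalues of $L$ in $[0,\lambda]$, and put $a_m=((2\pi)^mm!)^{-1}$. We say that a self-adjoint operator $L$ on $E$-valued $(p,q)$-forms \emph{obeys the sharp Weyl law} if it has discrete spectrum and
\begin{equation}\label{W}
\cN_L(\lambda)=\rk(E)\binom mp\binom mq a_m\vol_h(X)\,\lambda^m+O(\lambda^{m-\frac12})\qquad(\lambda\to\infty).
\end{equation}

The first two sections collect background material and some general estimates. The third proves a uniform eigenvalue bound for forms on families of complex submanifolds. The fourth contains the proofs of the following two theorems.

\begin{teo}\label{A}
Let $(X,h)$ be a compact Hermitian complex space of pure dimension $m\geq1$ and let $E$ be a Hermitian holomorphic vector bundle on $X$. For all $0\le p,q\le m$ the Friedrichs extension of the Hodge--Kodaira Laplacian on $E$-valued $(p,q)$-forms on $\reg(X)$ obeys the sharp Weyl law. The Friedrichs extension of the Hodge--de Rham Laplacian on $k$-forms also has discrete spectrum, with counting function
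$$\binom{2m}{k}a_m\vol_h(X)(\lambda/2)^m+O(\lambda^{m-\frac12}).$$
\end{teo}

The second theorem concerns the other extensions and the larger class of bundles considered in \cite{Be1}. Call a Hermitian holomorphic bundle on $\reg(X)$ \emph{admissible} if it extends, together with its metric, to some resolution of $X$. Let $\omega$ be the fundamental form of $h$.

\begin{teo}\label{B}
Let $(X,h)$ be as above and let $E$ be admissible. The following operators on $E$-valued forms obey the sharp Weyl law:
\begin{enumerate}
\item $\overline{\mathfrak d}^*\overline{\mathfrak d}$, for every $p$ and every closed extension $\overline{\mathfrak d}$ of $\db$ on $(p,0)$-forms;
\item the absolute Hodge--Kodaira Laplacian on $(m,q)$-forms, for every $q$, provided that $i\Theta_E\geq-C\omega\otimes\mathrm{Id}$ in the sense of Nakano for some $C$ (this holds for every Hermitian holomorphic bundle on $X$);
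\item if $m=2$, the absolute and the relative Hodge--Kodaira Laplacians in every bidegree.
\end{enumerate}
\end{teo}

The case $p=m$ of the first point sharpens Bei's theorem. Neither theorem makes any assumption on $\sing(X)$. The fifth section contains applications, and shows that the remainder in \eqref{W} cannot be improved.

Both theorems rest on a bound for the number of forms of energy $O(r^{-2})$ supported in a ball of radius $r$. For Theorem \ref{A} we approximate $X$ locally by smooth complete intersections and argue by induction on the dimension. Uniform Lipschitz stratifications \cite{Mo,Pa,HY} make these manifolds local products away from a real curve. Near the curve we use the K\"ahler estimate of Donnelly--Fefferman \cite{DF} and Gromov \cite{Gr1}, which Ohsawa \cite{Oh} brought to singular spaces. That estimate misses the middle degree, which we recover from the adjacent degrees and a bound on Betti numbers. For Theorem \ref{B} we use the Nash bundle, H\"ormander's $L^2$ estimate and a Bochner argument in the manner of \cite{Ta,DPS}. The passage to \eqref{W} follows Seeley's rescaling method \cite{Se}.

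For $m\geq3$ we do not settle whether the \emph{absolute} extension has discrete spectrum in the remaining bidegrees $p<m$, $0<q<m$. We make no claim on the $L^2$-Stokes theorem or on the conjecture of \cite{CGM}.

\section{Background material}

Throughout, $X$ is compact, reduced and of pure dimension $m\geq1$. The metric $h$ is locally the restriction of a smooth Hermitian metric under an embedding $\iota:U\to\C^N$. The metric of a bundle \emph{on $X$} is smooth in the same sense. The Hodge--Kodaira Laplacian has principal symbol $\frac12|\xi|^2$. Euclidean balls are written $\B(x,r)$, and $\B_r=\B(0,r)$. The letters $C,c$ denote positive constants.

Closed extensions are understood to lie between the minimal and the maximal one. The Friedrichs, absolute and relative Laplacians are associated with the form $\|\db u\|^2+\|\db^tu\|^2$ on, respectively, the closure of the compactly supported smooth forms, $\D(\db_{\max})\cap\D(\db^t_{\min})$ and $\D(\db_{\min})\cap\D(\db^t_{\max})$. The conjugate-linear star operator identifies the absolute Laplacian for $(p,q,E)$ with the relative one for $(m-p,m-q,E^*)$.

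A resolution $\pi:M\to X$ is biholomorphic over $\reg(X)$, and $D=\pi^{-1}(\sing(X))$ is a divisor with normal crossings. We always take $M$ to dominate the Nash modification, that is, the closure of the graph of the Gauss map. Then the holomorphic tangent bundle $T$ of $\reg(X)$ extends to $M$, locally as a subbundle of the pull-back of $T\C^N$. Hence $T$ is admissible. Any two resolutions are dominated by a third, so for admissible $E$ we have
\begin{equation}\label{nash}
\Lambda^{p,0}\otimes E\cong\Lambda^{m,0}\otimes F,\qquad F=\Lambda^{m-p}T\otimes E\ \text{ admissible}.
\end{equation}
This isomorphism is holomorphic and, up to a constant factor, isometric.

Choose finitely many local embeddings $\iota_i$ and smooth cut-off functions $\theta_i$ such that the interiors of the sets $\{\theta_i=1\}$ cover $X$. Let $\jmath:X\to\R^n$ be a multiple of $(\theta_i,\theta_i\iota_i)_i$ with $|d\jmath|_h\le1$. Distances and balls $B(x,r)$ in $X$ refer to $|\jmath(x)-\jmath(y)|$. For small $r$, the ball $B(x,r)$ is carried by some $\iota_i$ into a Euclidean ball of radius $Cr$. Lelong's monotonicity formula therefore gives
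\begin{equation}\label{vol}
\vol_h(B(x,r))\le Cr^{2m}.
\end{equation}

We use the following facts from \cite[Ch. VII.1, VIII.6, VIII.7]{De}.
\begin{itemize}
\item[(a)] If $h\le h'$ and $u$ is an $(m,q)$-form, then $|u|_{h'}^2\dvol_{h'}\le|u|_h^2\dvol_h$, with equality for $q=0$.
\item[(b)] An equation $\db u=v$ between $L^2_{\rm loc}$ forms on a complex manifold extends across a nowhere dense analytic set.
\item[(c)] Let $\nabla'$ be the $(1,0)$-part of the Chern connection of $E$, and let $\Lambda_\omega$ be the adjoint of $\omega\wedge$. Demailly's Bochner--Kodaira--Nakano identity gives, for smooth compactly supported $u$ of pure type,
\begin{equation}\label{BKN}
\|\nabla'u\|^2+\|\nabla'^tu\|^2\le2\big(\|\db u\|^2+\|\db^tu\|^2-\langle[i\Theta_E,\Lambda_\omega]u,u\rangle\big)+C\|u\|^2.
\end{equation}
Here $C$ depends only on $m$, $\sup|\partial\omega|$ and $\sup|\partial\db\omega|$. These suprema are finite on $\reg(X)$.
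\item[(d)] Let $\phi$ be plurisubharmonic on $\C^m$ with $i\partial\db\phi\geq\vartheta$, where $\vartheta$ is continuous and positive definite. If $\alpha$ is a $\db$-closed $(0,1)$-form with $\int|\alpha|_\vartheta^2e^{-\phi}<\infty$, then $\alpha=\db v$ with $\int|v|^2e^{-\phi}\le C_m\int|\alpha|^2_\vartheta e^{-\phi}$. The integrals are taken with respect to Lebesgue measure.
\end{itemize}

Next we recall the local Weyl law, see \cite{Ho1} and \cite[\S\S17.4--17.5]{Ho2}.

\begin{prop}\label{local}
Let $L\geq0$ be a self-adjoint extension of an operator with principal symbol $\frac12|\xi|^2\,\mathrm{Id}$, acting on a Hermitian bundle of rank $\ell$ over a Riemannian $2m$-manifold. Let $x$ be the centre of a coordinate unit ball over which the bundle is trivialized. Then the kernel $e_\lambda$ of the spectral projection onto $[0,\lambda]$ satisfies
$$|\tr e_\lambda(x,x)-\ell a_m\lambda^m|\le C\lambda^{m-\frac12}\qquad(\lambda\geq1).$$
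The constant depends only on $C^\infty$ bounds, in that ball, for the coefficients of $L$, the two metrics and their inverses.
\end{prop}

We recall why $C$ is uniform. Let $\mu$ be the even measure on $\R$ with $\mu([-\tau,\tau])=\tr e_{\tau^2}(x,x)$. Its Fourier transform is $\tr\cos(t\sqrt L)(x,x)$. By finite propagation speed, for $|t|<t_0$ this distribution depends only on the data in the ball. Hadamard's parametrix computes it up to a bounded error, using finitely many derivatives of these data. Fix an even Schwartz function $\varphi\geq0$ of integral one with $\widehat\varphi$ supported in $(-t_0,t_0)$. Then, uniformly,
$$(\mu*\varphi)(\tau)=m\ell a_m|\tau|^{2m-1}+O((1+|\tau|)^{2m-2}),$$
and the Fourier Tauberian theorem gives the estimate.

Finally, \emph{definable} means globally subanalytic. These sets form a polynomially bounded o-minimal structure \cite{DM}. We use definable choice and the finiteness of the number of topological types in a definable family. We also use that a Hausdorff limit of compact sets of dimension $\le j$ in a bounded definable family is definable and of dimension $\le j$, see \cite{LS}. The deepest result that we quote is the following.

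\begin{teo}[Mostowski, Parusi\'nski, Halupczok--Yin]\label{lip}
Consider a definable family of compact sets $A$ of dimension $\le d$, contained in a fixed ball of $\R^n$. There are a constant $C$ and a definable family of filtrations by closed sets $\emptyset=A^{-1}\subset A^0\subset\dots\subset A^d=A$ with the following properties. Each stratum $A^j\setminus A^{j-1}$ is empty or a $C^1$ submanifold of dimension $j$. For every $y\in A^j\setminus A^{j-1}$ and every unit vector $v$ tangent to this stratum at $y$, there is a map $V:A\to\R^n$, tangent to all the strata, with $V(y)=v$ and Lipschitz constant at most $C\max\{1,\dist(y,A^{j-1})^{-1}\}$.
\end{teo}

Indeed, by \cite[\S1.3]{HY} there is a definable family of stratifications that satisfy Mostowski's inequalities with constants independent of $A$. On such a stratification, a Lipschitz field tangent to the strata extends from any set between $A^{j-1}$ and $A^j$ to $A^j$, see \cite{Mo} and \cite[\S1]{Pa}. The extension is a Lipschitz extension followed by projection onto the tangent spaces. Its Lipschitz constant is controlled by the bounds for the given field and by the constants in those inequalities. One starts from the field equal to $0$ on $A^{j-1}$ and to $v$ at $y$, and extends it successively to $A^j,\dots,A^d$.

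\section{Some abstract results}

On a Riemannian manifold $U$ put $Q(u)=\|du\|^2+\|d^tu\|^2$. Let $\nu_k(U,\Lambda)$ be the supremum of the dimensions of the subspaces of $\Omega^k_c(U)$ on which $Q(u)<\Lambda\|u\|^2$ for $u\neq0$, and let $\nu=\sum_k\nu_k$. By the min-max principle, $\nu_k$ is the rank of the spectral projection of the Friedrichs Laplacian onto $[0,\Lambda)$. Thus it is monotone in $U$ and additive on disjoint unions, and for a Riemannian product
\begin{equation}\label{prod}
\nu(U_1\times U_2,\Lambda)\le\nu(U_1,\Lambda)\,\nu(U_2,\Lambda).
\end{equation}
Let $\mathcal V\subset\Omega_c^k(U)$ be a subspace as in the definition. Let $\chi_i$ be smooth functions supported in open sets $U_i\subset U$, with $\sum\chi_i^2\le1$ and $\sum|d\chi_i|^2\le K$. Suppose that $\sum\|\chi_iu\|^2\geq\frac12\|u\|^2$ on $\mathcal V$. Considering the injective map $u\mapsto(\chi_iu)_i$, we get
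\begin{equation}\label{cut}
\dim\mathcal V\le\sum_i\nu_k(U_i,4\Lambda+4K).
\end{equation}

The first proposition is a local form of the quasi-isometry invariance of \cite{Do}.

\begin{prop}\label{inv}
Let $g,g'$ be metrics on $U$ with $K^{-1}g\le g'\le Kg$. Let $\chi\in C_c^\infty(U,[0,1])$ equal $1$ on an open set $U'$, with $|d\chi|_g\le K$. Then
$$\nu_k((U',g'),\Lambda)\le\nu_k((U,g),\Lambda'),$$
where $\Lambda'$ depends only on $\Lambda$, $K$ and $\dim U$.
\end{prop}

\begin{proof}
Primes refer to $g'$. Let $\Delta=(d_{\max}+d^t_{\min})^2$ on $(U,g)$. For $u\in\Omega_c^k(U')$ put $v=(1+\eps^2\Delta)^{-1}u$. The form $v$ is smooth, and
$$u=v+\eps^2dd^tv+\eps^2d^tdv,\qquad\|v\|\le\|u\|,\qquad\|dv\|^2+\|d^tv\|^2\le\eps^{-2}\|u\|^2.$$
Since $dv=(1+\eps^2\Delta)^{-1}du$, we also have $\|d^tdv\|\le\eps^{-1}\|du\|$. Take the $g'$-product of the first identity with $u$ and integrate the middle term by parts. This gives
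$$\|u\|^2\le C\|u\|\big(\|\chi v\|+\eps\,Q'(u)^{1/2}\big).$$
If $Q'(u)\le\Lambda\|u\|'^2$ and $\eps$ is small in terms of $\Lambda$, $K$ and $\dim U$, it follows that $\|u\|\le C\|\chi v\|$. Moreover $Q(\chi v)\le C(1+\eps^{-2})\|u\|^2$. So $u\mapsto\chi v$ maps every test space for the left-hand side injectively to a test space for the right-hand side.
\end{proof}

The second proposition adapts the estimate of \cite{DF,Gr1} to neighbourhoods of real curves.

\begin{prop}\label{kahler}
Let $Z\subset\C^N$ be compact and definable, of real dimension $\le1$, and let $\eps>0$. There is an open set $O\supset Z$ with the following property. For every locally closed complex submanifold $Y\subset\C^N$ of pure dimension $m$, every $k\neq m$ and every $u\in\Omega_c^k(Y)$,
$$\int_{Y\cap O}|u|^2\le\eps\big(\|u\|^2+Q(u)\big).$$
\end{prop}

\begin{proof}
Outside any neighbourhood of a suitable finite set, $Z$ is covered by finitely many short compact smooth arcs. Since $\eps$ is arbitrary, we may treat these points first and then the arcs. So let $Z$ be a point or such an arc.

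The Euclidean K\"ahler form $\omega_0$ pulls back to zero on any real curve. By the relative Poincar\'e lemma, $\omega_0=d\alpha_0$ near $Z$ with $|\alpha_0|\le C\dist(\cdot,Z)$. For $\eta>0$ choose a smooth logarithmic cut-off $0\le\chi\le1$, equal to $1$ on a neighbourhood $O$ of $Z$, supported within distance $\eta$ of $Z$, and such that $|d\chi|\le\eta/\dist(\cdot,Z)$. Then $\alpha=\chi\alpha_0$ satisfies
$$|\alpha|+|d\alpha-\chi\omega_0|\le C\eta.$$

On $Y$ the decomposition into types and the Lefschetz decomposition are pointwise orthogonal and commute with the Laplacian. Wedging a primitive form with a power of $\omega_0$ multiplies $|u|^2$ and $Q(u)$ by the same constant. Since $k\ne m$, we may therefore assume that $u$ is primitive, of pure type and of degree $k<m$. Then $|u|^2\dvol$ is a constant multiple of $\omega_0^{m-k}\wedge u\wedge\overline u$. Replacing $\chi\omega_0$ by $d\alpha$ and using Stokes' theorem, we obtain
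$$\int_Y\chi|u|^2\le C\Big|\int_Yd\alpha\wedge\omega_0^{m-k-1}\wedge u\wedge\overline u\Big|+C\eta\|u\|^2\le C\eta\big(\|u\|\|du\|+\|u\|^2\big).$$
The constant $C$ does not depend on $Y$ or $\eta$, so it suffices to take $\eta$ small.
\end{proof}

We now return to $X$. Let $P$ be a first order operator between Hermitian bundles on $\reg(X)$, with $|[P,\chi]u|\le C|d\chi||u|$. Let $\overline P$ be a closed extension whose domain is stable under multiplication by the functions $\chi\circ\jmath$, $\chi\in C^\infty(\R^n)$. This stability holds for minimal and maximal domains and for their intersections. Consider the following condition.

\begin{itemize}
\item[(H)] For every $\Lambda$ there is $C_\Lambda$ such that, for all $x\in X$ and all small $r$, every subspace of $\D(\overline P)$ whose elements vanish outside $B(x,r)$ and satisfy $\|\overline Pu\|^2\le\Lambda r^{-2}\|u\|^2$ has dimension at most $C_\Lambda\log^m(1/r)$.
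\end{itemize}

\begin{prop}\label{trace}
Assume \emph{(H)}. Then $\overline P^*\overline P$ has discrete spectrum. If $(\phi_j)$ is an orthonormal basis of eigensections with eigenvalues $\lambda_j$, then for all $x\in X$ and small $r$
$$\sum_{\lambda_j\le r^{-2}}\int_{B(x,r)}|\phi_j|^2\le C\log^m(1/r).$$
\end{prop}

\begin{proof}
Choose a real $\chi\in C_c^\infty(\R^n)$ with $\sum_{a\in\mathbb Z^n}\chi(\cdot-a)^2=1$, and put $\chi_a=\chi(r^{-1}\jmath-a)$. Each $\chi_a$ vanishes outside a ball of radius $Cr$ and satisfies $|d\chi_a|\le C/r$. Its support meets at most $C$ of the other supports.

Apply the spectral theorem to the form $\|\overline Pu\|^2$ restricted to the sections that vanish outside this ball. By (H), for every $\Lambda$ there is an orthogonal projection $\Pi_a$ of rank at most $C'_\Lambda\log^m(1/r)$ such that
\begin{equation}\label{proj}
\|\chi_au\|^2\le\|\Pi_a\chi_au\|^2+\Lambda^{-1}r^2\|\overline P(\chi_au)\|^2\qquad(u\in\D(\overline P)).
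\end{equation}
Fix $r$ and sum over $a$. As $\Lambda$ is arbitrary, the inclusion $\D(\overline P)\hookrightarrow L^2$ is compact. Thus the spectrum is discrete.

For $\lambda_j\le r^{-2}$ the usual localization identity gives
$$\|\overline P(\chi_a\phi_j)\|^2=\lambda_j\|\chi_a\phi_j\|^2+\|[P,\chi_a]\phi_j\|^2\le Cr^{-2}\int_{\operatorname{supp}\chi_a}|\phi_j|^2.$$
Put $\mu_a=\sum_{\lambda_j\le r^{-2}}\|\chi_a\phi_j\|^2$, which is finite. We have $\sum_j\|\Pi_a\chi_a\phi_j\|^2\le\rk\Pi_a$, so \eqref{proj} yields
$$\mu_a\le C'_\Lambda\log^m(1/r)+C\Lambda^{-1}\max_b\mu_b.$$
Taking $\Lambda=2C$ bounds $\max_a\mu_a$ by a multiple of $\log^m(1/r)$. A ball $B(x,r)$ meets boundedly many supports, and the result follows.
\end{proof}

\section{Families of complex submanifolds and Hodge--de Rham operator}

\begin{teo}\label{uniform}
Let $\mathcal Y$ be a definable family of closed complex submanifolds of $\B_4\subset\C^N$ of pure dimension $m\geq0$, with the Euclidean metric. Then for every $\Lambda$
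$$\sup_{Y\in\mathcal Y}\nu(Y\cap\B_1,\Lambda)<\infty.$$
\end{teo}

\begin{proof}
We argue by induction on $m$. For $m=0$ the members of $\mathcal Y$ have uniformly bounded cardinality. Let $m\geq1$, and suppose that $\nu(Y_n\cap\B_1,\Lambda_0)\to\infty$ for some $\Lambda_0$ and some $Y_n\in\mathcal Y$. Below, ``bounded'' means bounded independently of $n$, for $n$ large.

Apply Theorem \ref{lip} to the sets $Y\cap\overline\B_3$, and let $Y_n^j$, $0\le j\le2m$, be the resulting filtrations. After passing to a subsequence, $Y_n^j$ converges in the Hausdorff sense to a compact definable set $Z^j$ of dimension $\le j$, possibly empty.

Let $x\in Z^j\setminus Z^{j-1}$ with $|x|\le2$. There are points $y_n\in Y_n^j$ tending to $x$ whose distance from $Y_n^{j-1}$ is bounded below. Hence, for any unit vectors $v_n\in T_{y_n}Y_n^j$, there are smooth vector fields $V_n$ on $Y_n\cap\B(x,\frac12)$, tangent to $Y_n$, such that
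\begin{equation}\label{field}
|dV_n|\le C,\qquad|V_n(y)-v_n|\le C|y-x|+o(1).
\end{equation}
Here $V_n$ is regarded as a map to $\C^N$, and $C$ depends on $x$ but not on $n$. Theorem \ref{lip} provides Lipschitz fields $V$ with these properties. To make them smooth, mollify $V$ on the manifold $Y_n$ and apply the orthogonal projection $\Pi$ onto $TY_n$. Since $(d\Pi)V=(1-\Pi)dV$ almost everywhere, a sufficiently fine mollification changes $C$ only by a fixed factor.

\medskip
\emph{Step 1. Every $x\in\overline\B_2\setminus Z^1$ has a neighbourhood $O_x$ such that $\nu(Y_n\cap O_x,\Lambda)$ is bounded for each $\Lambda$.}

This is clear if $x\notin Z^{2m}$. Otherwise $x\in Z^j\setminus Z^{j-1}$ with $j\geq2$, and we choose orthonormal vectors $v_n,w_n\in T_{y_n}Y_n^j$. Changing the sign of $w_n$ if necessary, write
$$w_n=i\cos\theta\,v_n+\sin\theta\,e,\qquad0\le\theta\le\pi/2,$$
where $e$ is a unit vector Hermitian orthogonal to $v_n$ (omitted if $\theta=0$). The complex linear form $\ell_n(z)=\langle z,v_n\rangle+i\tan(\theta/2)\langle z,e\rangle$ has norm at most $\sqrt2$. It satisfies $\ell_n(v_n)=1$ and $\ell_n(w_n)=i$.

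Let $V_n,W_n$ be the fields given by \eqref{field}. On $Y_n\cap\B(x,c)$, with $c$ small and fixed, the real $2\times2$ matrix $(\ell_n(V_n),\ell_n(W_n))$ is close to the identity and has bounded differential. After multiplying by its inverse we may assume that
$$\ell_n(V_n)=1,\qquad\ell_n(W_n)=i,$$
while $V_n,W_n,dV_n,dW_n$ remain bounded.

In particular $Y_n'=Y_n\cap\B(x,c)\cap\{\ell_n(z-x)=0\}$ is a closed complex submanifold of $\B(x,c)$ of dimension $m-1$. The transversal hyperplane sections of the sets $Y\cap\B(x,c)$ form a definable family. By the induction hypothesis and rescaling, $\nu(Y_n'\cap\B(x,c/4),\Lambda)$ is bounded for each $\Lambda$.

For a small fixed interval $I\ni0$, use the flows of the two fields to define
$$\Psi_n:I^2\times(Y_n'\cap\B(x,c/4))\to Y_n,\qquad\Psi_n(a,b,y')=\Phi_a^{V_n}\Phi_b^{W_n}(y').$$
This is a diffeomorphism onto an open set. Its inverse is $y\mapsto(a,b,\Phi^{W_n}_{-b}\Phi^{V_n}_{-a}(y))$, where $a+ib=\ell_n(y-x)$. The image therefore contains $Y_n\cap\B(x,c')$ for a fixed $c'>0$. By Gronwall's inequality, $d\Psi_n$ and $d\Psi_n^{-1}$ are bounded. Now \eqref{prod} and Proposition \ref{inv} prove the claim with $O_x=\B(x,c'/2)$.

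\medskip
\emph{Step 2. For $k\neq m$ and each $\Lambda$, the number $\nu_k(Y_n\cap\B_2,\Lambda)$ is bounded.}

Apply Proposition \ref{kahler} to $Z^1$ with $\eps=1/(2+2\Lambda)$. A $k$-form with $Q(u)<\Lambda\|u\|^2$ then has at least half of its mass outside $O$. Cover $\overline\B_2\setminus O$ by finitely many sets $O_x$. Choose fixed cut-offs $\chi_i$ supported in these sets, with $\sum\chi_i^2\le1$ and with equality on $\overline\B_2\setminus O$. The claim follows from \eqref{cut} and Step 1.

\medskip
\emph{Step 3. A uniform collar.}

Put $f(z)=|z|$. Let $K_{n,\eps}\subset[1,2]$ be the set of values $f(y)$ at points $y$ where the restriction of $df$ to the stratum through $y$ has norm $\le\eps$. These sets lie in a definable family, so they have a bounded number of components.

We show that their measure is at most $C\eps$. By definable choice we can select such a point $\gamma(s)$ with $f(\gamma(s))=s$ for each $s\in K_{n,\eps}$, definably in all the parameters. Off a finite set, $\gamma$ is $C^1$ and stays locally in one stratum, so that $1=df(\gamma')\le\eps|\gamma'|$. The coordinates of $\gamma$ are bounded and have a bounded number of intervals of monotonicity. Hence $\int|\gamma'|\le C$, and the measure bound follows.

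Fix a small $\eps$. After passing to a subsequence, there is an open interval $J\subset(1,2)$ disjoint from all the $K_{n,\eps}$. Fix $\rho\in J$. At each $x\in Z^{2m}$ with $|x|=\rho$ we can choose $v_n$ with $df(v_n)>\eps$. By \eqref{field}, $V_nf\geq\eps/2$ on a fixed neighbourhood of $x$. Patch these fields with a fixed finite partition of unity and divide by $V_nf$. For some fixed $\tau>0$ with $[\rho-3\tau,\rho+3\tau]\subset J$, we obtain fields on $Y_n\cap\{|f-\rho|<3\tau\}$ with $V_nf=1$ and with $V_n,dV_n$ bounded. Their flows give identifications
\begin{equation}\label{collar}
Y_n\cap\{|f-\rho|<2\tau\}\cong(-2\tau,2\tau)\times S_n,\qquad S_n=Y_n\cap\{f=\rho\},
\end{equation}
under which the Euclidean metric is uniformly equivalent to the product metric.

\medskip
\emph{Step 4. The middle degree.}

Let $\widehat Y_n$ be the double of $Y_n\cap\overline\B_\rho$, formed with the collar \eqref{collar}. It is a closed manifold. Give it a smooth metric which is Euclidean on both copies of $Y_n\cap\B_{\rho-\tau}$, is a product near the seam, and is a convex combination of these two metrics in between.

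The manifold $\widehat Y_n$ is covered by the two copies of $Y_n\cap\B_\rho$ and by $(-2\tau,2\tau)\times S_n$. Each of these is uniformly quasi-isometric to an open subset of $Y_n\cap\B_2$. Use fixed functions of the collar coordinate as cut-offs. Then Step 2, Proposition \ref{inv} and \eqref{cut} show that $\nu_k(\widehat Y_n,\Lambda_0)$ is bounded for $k\neq m$.

By the Hodge decomposition on $\widehat Y_n$,
$$\nu_m(\widehat Y_n,\Lambda_0)\le b_m(\widehat Y_n)+\nu_{m-1}(\widehat Y_n,\Lambda_0)+\nu_{m+1}(\widehat Y_n,\Lambda_0).$$
The sets $Y_n\cap\overline\B_\rho$ and $S_n$ have finitely many topological types, so $b_m(\widehat Y_n)$ is bounded by Mayer--Vietoris. Thus $\nu(Y_n\cap\B_1,\Lambda_0)\le\nu(\widehat Y_n,\Lambda_0)$ is bounded, a contradiction.
\end{proof}

\begin{cor}\label{singular}
For every $\Lambda$ there is $C_\Lambda$ such that, for all $x\in X$ and all small $r$,
$$\nu\big((\reg(X)\cap B(x,r),h),\Lambda r^{-2}\big)\le C_\Lambda.$$
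\end{cor}

\begin{proof}
By compactness we may work in a fixed local embedding in a polydisc of $\C^N$, where $h$ is the restriction of a smooth metric $G$. We may also use Euclidean balls, with centres in a compact subset of the polydisc.

Take $N-m$ generic linear combinations of generators of the ideal of $X$. They define a holomorphic map $F$ to $\C^{N-m}$ which vanishes on $X$ and is a submersion along an open set $X^\circ\subset\reg(X)$, the complement of a nowhere dense analytic set. Such an analytic set has zero capacity. So it suffices to consider finite dimensional test spaces in $\Omega_c^\bullet(X^\circ\cap\B(x,r))$.

By Sard's theorem there are regular values $t$ of $F$ tending to $0$. Near a compact subset of $X^\circ$, the fibres $Y_t=F^{-1}(t)$ converge smoothly to $X$. Hence, for small $t$, a given test space can be transplanted to $(Y_t\cap\B(x,r),G)$, and it still satisfies the strict inequality.

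The sets $\B_4\cap(2r)^{-1}(Y_t-x)$ form a definable family of complex submanifolds as $x$, $r$ and the regular value $t$ vary. Moreover $r^{-2}G$ is uniformly equivalent to the rescaled Euclidean metric. Theorem \ref{uniform} and Proposition \ref{inv} now bound $\nu((Y_t\cap\B(x,r),G),\Lambda r^{-2})$ independently of $x,r,t$.
\end{proof}

\section{Main theorems}

Fix a resolution $\pi:M\to X$ to which $T$ and the admissible bundles under consideration extend. We write $h$ also for $\pi^*h$, and we choose a Hermitian metric $g\geq h$ on $M$. Fix finitely many holomorphic charts $z$ on $M$, defined near $\{|z|\le8\}$, such that the sets $\{|z|<1\}$ cover $M$. We require that the bundles be holomorphically trivial on each chart, and that $\pi$ map each chart into one of the sets $\{\theta_i=1\}$. Put $w=\iota_i\circ\pi$. This map is holomorphic, and $h$ is uniformly equivalent to $|dw|^2$.

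We first show that the geometry of $X$ is bounded at the scale of the distance from a set of real codimension two.

\begin{prop}\label{scale}
Let $E$ be admissible. There are a compact set $S\supset\sing(X)$ and constants $c,C$ with the following properties, where $\delta=\dist(\cdot,S)$.
\begin{enumerate}
\item For $0<r\le1$, the set $S$ is covered by at most $Cr^{2-2m}$ balls of radius $r$.
\item For $x\notin S$ and $s=c\,\delta(x)$, there are a holomorphic embedding $\psi:\B_1\subset\C^m\to\reg(X)$ with $\psi(0)=x$ and a holomorphic frame of $\psi^*E$ in which $s^{-2}\psi^*h$, the metric of $\psi^*E$ and their inverses are bounded in $C^\infty$, uniformly in $x$.
\end{enumerate}
\end{prop}

\begin{proof}
On $M\setminus D$ put $\kappa=\sup_{\xi\ne0}|\xi|_g/|\xi|_h\geq1$. Let $b(y,s)$ be the set of endpoints of paths in $M$ that start at $y$ and have $h$-length $<s$. Call $(y,s)$ \emph{good} if $0<s\le1$, the closure of $b(y,s)$ misses $D$, and $\kappa\le2/s$ on $b(y,s)$.

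Let $(y,s)$ be good, and take a chart with $|z(y)|<1$. The set $b(y,c_0s)$ has $g$-diameter at most $4c_0$. For a small fixed $c_0$ it therefore lies in $\{|z|<2\}$. Let $\ell$ be the orthogonal projection of $\C^N$ onto $T_y$. The Gauss map is continuous on the chart, so we may also assume that $|\ell(dw\,\xi)|\geq\frac12|dw\,\xi|$ on $b(y,c_0s)$. There $\ell\circ w$ is a local biholomorphism which distorts $h$-lengths by a bounded factor. Lifting the rays from $\ell(w(y))$ gives a holomorphic inverse branch on a ball of radius $c_1s$. After rescaling, we obtain an embedding
\begin{equation}\label{psi}
\psi:\B_1\to b(y,s)\cap\{|z|<2\},\qquad\psi(0)=y,\qquad C^{-1}s|\zeta|\le|d\psi(\zeta)|_h\le Cs|\zeta|.
\end{equation}

Suppose in addition that $s=1/\kappa(y)$. Then $|d(z\circ\psi)(0)|\geq c_2$ for a fixed $c_2>0$. Since $|z\circ\psi|<2$, Landau's theorem shows that the image of some coordinate $z_i\circ\psi$ contains a disc of a fixed radius $\eta>0$. Let $\Sigma$ be the union of $D$ and of the sets
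$$\{|z|\le2,\ z_i\in\eta(\mathbb Z+\sqrt{-1}\,\mathbb Z)\}$$
over all charts and all $i$. We have shown that
\begin{equation}\label{meets}
\text{if $(y,1/\kappa(y))$ is good, then $b(y,1/\kappa(y))$ meets $\Sigma$.}
\end{equation}
Put $S=\pi(\Sigma)$. The set $\Sigma$ is a finite union of compact pieces of complex hypersurfaces, and $\jmath\circ\pi$ is Lipschitz. This proves the first point.

Regard $\delta$ as a function on $M$. It is $1$-Lipschitz with respect to $h$-length. We claim that $\kappa\delta\le2$ wherever $\delta>0$. The proof is a point selection argument of Brody--Zalcman type. If the claim fails, then for some $\eps>0$ the maximum $A$ of $\kappa(\delta-\eps)$ on the compact set $\{\delta\geq\eps\}$ exceeds $2$. Let it be attained at $y$, and put $s=1/\kappa(y)$. On $b(y,s)$ we have $\delta-\eps\geq(A-1)s\geq As/2$, and hence $\kappa\le2/s$. Thus $(y,s)$ is good and $b(y,s)$ misses $\Sigma$. This contradicts \eqref{meets}.

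It follows that $(y,c\,\delta(y))$ is good whenever $\delta(y)>0$, provided that $c\le\frac12$ and $c\max\delta\le1$. For the map in \eqref{psi}, the holomorphic maps $z\circ\psi$ and $s^{-1}(w\circ\psi-w(y))$ are uniformly bounded. By Cauchy's estimates, all their derivatives are uniformly bounded on $\B_{1/2}$. The metric of $E$ is a smooth function of $z$, and $h$ is the pull-back by $w$ of a smooth metric. Restricting $\psi$ to $\B_{1/2}$ and rescaling proves the second point.
\end{proof}

\begin{prop}\label{weyl}
Let $E$ be admissible, let $P=\db\oplus\db^t$ on $E$-valued $(p,q)$-forms, and let $\overline P$ satisfy \emph{(H)}. Then $L=\overline P^*\overline P$ obeys the sharp Weyl law. So does every non-negative self-adjoint extension $L'$ of the Hodge--Kodaira Laplacian whose quadratic form is a restriction of that of $L$. The analogous statement holds for $P=d\oplus d^t$.
\end{prop}

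\begin{proof}
The spectrum of $L$ is discrete by Proposition \ref{trace}. Put $r=\lambda^{-1/2}$, $\ell=\rk(E)\binom mp\binom mq$ and $S_r=\{c\,\delta<r\}$. By Proposition \ref{scale}, $S_r$ is covered by $O(r^{2-2m})$ balls of radius $r$. So \eqref{vol} gives $\vol_h(S_r)\le Cr^2$, and in particular $\delta^{-1}$ is integrable.

Let $x\notin S_r$ and $s=c\,\delta(x)$. Apply Proposition \ref{local} to $s^2L$, with the metric $s^{-2}h$, in the chart $\psi$. Since $s^2\lambda\geq1$, we get
$$|\tr e_\lambda(x,x)-\ell a_m\lambda^m|\le Cs^{-2m}(s^2\lambda)^{m-\frac12}\le C\lambda^{m-\frac12}\delta(x)^{-1}.$$
Integrating,
\begin{equation}\label{good}
\int_{X\setminus S_r}\tr e_\lambda(x,x)\dvol_h=\ell a_m\vol_h(X)\lambda^m+O(\lambda^{m-\frac12}).
\end{equation}
By Proposition \ref{trace}, the integral over $S_r$ is $O(\lambda^{m-1}\log^m\lambda)$. This proves \eqref{W} for $L$.

By the min-max principle, $L'$ has discrete spectrum and $\cN_{L'}\le\cN_L$. The derivation of \eqref{good} applies to $L'$ as well, and gives the matching lower bound. For the de Rham operator, apply the same argument to $\frac12L$.
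\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The Friedrichs extension is $P_{\min}^*P_{\min}$. An element of $\D(P_{\min})$ that vanishes outside $B(x,r)$ is a limit, in the graph norm, of smooth forms with compact support in $\reg(X)\cap B(x,2r)$. Hence Corollary \ref{singular} gives (H) for $P=d\oplus d^t$.

Now let $P=\db\oplus\db^t$. The curvature of $E$ is bounded with respect to $h$. In a local unitary frame which is smooth on $X$, the connection form is bounded too. Let $u_a$ be the components in such a frame of a smooth compactly supported $(p,q)$-form $u$. Then \eqref{BKN} gives
$$\sum_aQ(u_a)\le C(\|Pu\|^2+\|u\|^2).$$
So Corollary \ref{singular} gives (H) in this case too. In both cases Proposition \ref{weyl} concludes the proof.
\end{proof}

For Theorem \ref{B} we need to verify (H) on larger domains.

\begin{prop}\label{max}
For admissible $E$ and every $p$, the operator $\db_{\max}$ on $E$-valued $(p,0)$-forms satisfies \emph{(H)}.
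\end{prop}

\begin{proof}
By \eqref{nash} we may assume that $p=m$. Let $u\in\D(\db_{\max})$. In a chart, write $u=dz_1\wedge\dots\wedge dz_m\otimes f$, with $f$ vector valued. The densities $|u|^2\dvol_h$ and $|\db u|^2\dvol_h$ are comparable to $|f|^2$ and $|\db f|_h^2$ times Lebesgue measure. Since $h\le g$, the form $\db f$ is square integrable in the Euclidean sense. By (b), it is the distributional derivative of $f$ across $D$.

Let $0<s<\frac12$, $k\in\mathbb N$ and $a\in\C^N$. Put
$$U_a=\{|z|<1,\ |w-a|\le s\},\qquad U_a'=\{|z|\le7,\ |w-a|\le8s\}.$$
We claim that there is a vector polynomial $G$ of degree at most $Ck\log(1/s)$ such that
\begin{equation}\label{approx}
\int_{U_a}|f-G|^2\le C\int_{U_a'}\big(s^2|\db f|_h^2+4^{-k}|f|^2\big),
\end{equation}
with $C$ independent of $s,k,a$.

Choose a Taylor polynomial $\widetilde w$ of $w$, of degree at most $l$ with $1\le l\le C\log(1/s)$, such that $|w-\widetilde w|+|dw-d\widetilde w|\le s$ for $|z|\le7$. On $\C^m$ define
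$$\Phi=\big(z,s^{-1}(\widetilde w-a)\big),\qquad\phi=\log(1+|\Phi|^2)+k\log^+(|\Phi|^2/9).$$
Then $U_a\subset\{|\Phi|\le3\}$ and $\{|\Phi|\le7\}\subset U_a'$. Also $\phi\geq0$ and
$$i\partial\db\phi\geq\vartheta:=(1+|\Phi|^2)^{-2}i\partial\db|\Phi|^2.$$
Since $|dw\,\xi|\le|d\widetilde w\,\xi|+s|\xi|$, we have $\vartheta\geq cs^{-2}\omega$ on $\{|\Phi|\le7\}$.

Let $\chi$ be a fixed smooth function of $|\Phi|^2$, equal to $1$ for $|\Phi|\le6$ and supported in $\{|\Phi|<7\}$. Then $|\db\chi|_\vartheta\le C$, and $e^{-\phi}\le4^{-k}$ on the support of $\db\chi$. By (d), there is a solution of $\db v=\db(\chi f)$ for which $\int|v|^2e^{-\phi}$ is bounded by the right-hand side of \eqref{approx}. The function $G=\chi f-v$ is entire and $\int|G|^2e^{-\phi}<\infty$. It is therefore a polynomial of degree at most $l(k+1)$. On $U_a$ we have $f-G=v$ and $e^{-\phi}\geq\frac1{10}$. This proves \eqref{approx}.

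Now fix $B(x,r)$ and $K\geq1$, and put $s=r/K$. In each chart let $a$ run through the lattice $(s/\sqrt{2N})\mathbb Z^{2N}$. The sets $U_a'$ have bounded overlap, and at most $CK^{2N}$ of the sets $U_a$, over all charts, suffice to cover $\pi^{-1}B(x,r)$. Partition $\pi^{-1}B(x,r)$ into measurable subsets of these $U_a$. Let $\mathcal W\subset L^2$ consist of the forms that vanish off $B(x,r)$ and are given on each piece by a polynomial of the above degree. Then
$$\dim\mathcal W\le CK^{2N}\big(k\log(K/r)\big)^m.$$
Summing \eqref{approx}, we find that every $u\in\D(\db_{\max})$ vanishing outside $B(x,r)$ satisfies
$$\dist(u,\mathcal W)^2\le C\big(K^{-2}r^2\|\db u\|^2+4^{-k}\|u\|^2\big).$$
Given $\Lambda$, choose $K$ and $k$ with $C(K^{-2}\Lambda+4^{-k})<1$. The orthogonal projection onto $\mathcal W$ is then injective on every subspace considered in (H).
\end{proof}

The next proposition reduces $(m,q)$-forms to $(m-q,0)$-forms. Applying the star operator after approximation by complete metrics is a device from \cite{Ta,DPS}. See \cite{CL} for a recent use of such approximations in the presence of torsion. Here $*$ denotes the complex linear star operator.

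\begin{prop}\label{gaffney}
Assume that $i\Theta_E\geq-C\omega\otimes\mathrm{Id}$ in the sense of Nakano. Let $u\in\D(\db_{\max})\cap\D(\db^t_{\min})$ be an $E$-valued $(m,q)$-form that vanishes outside a ball of small radius. Then $*u\in\D(\db_{\max})$ and
$$\|\db(*u)\|^2\le C\big(\|\db u\|^2+\|\db^tu\|^2+\|u\|^2\big).$$
\end{prop}

\begin{proof}
The form $u$ has compact support in one of finitely many fixed sets $U=X\cap\B_R$, taken in local embeddings. Let $f$ be a tuple of holomorphic functions near $\overline\B_R$ that defines $\sing(X)$ there, with $|f|<\frac12$. On $\reg(U)$ put
$$\psi_1=-\log(-\log|f|^2),\qquad\psi_2=-\log(R^2-|z|^2),\qquad\omega_\eps=\omega+\eps\, i\partial\db(\psi_1+\psi_2).$$
Since $i\partial\db\psi_j\geq i\partial\psi_j\wedge\db\psi_j$, the metric $\omega_\eps\geq\omega$ is complete. As $d\omega_\eps=d\omega$, the constant in \eqref{BKN} for $\omega_\eps$ is bounded independently of $\eps$. On $(m,q)$-forms we have
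$$[i\Theta_E,\Lambda_{\omega_\eps}]\geq-C[\omega,\Lambda_{\omega_\eps}]\geq-Cq,\qquad\nabla'^t=-*_\eps\db\,*_\eps.$$
By completeness, \eqref{BKN} therefore gives
\begin{equation}\label{geps}
\|\db(*_\eps v)\|_\eps^2\le C\big(\|A_\eps v\|_\eps^2+\|v\|_\eps^2\big)
\end{equation}
for all $v$ in the domain of the self-adjoint operator $A_\eps=\db+\db^t_\eps$ on $(m,\bullet)$-forms.

Let $A=\db_{\max}+\db^t_{\min}$ on $(\reg(U),h)$, so that $u\in\D(A)$. Put $\varphi=(A+i)u$. By (a), $\|\varphi\|_\eps\le\|\varphi\|$. Hence $u_\eps=(A_\eps+i)^{-1}\varphi$ is defined, and
$$\|u_\eps\|_\eps^2+\|\db u_\eps\|_\eps^2+\|\db_\eps^tu_\eps\|_\eps^2\le\|\varphi\|^2.$$
Along a sequence $\eps\to0$ these three forms converge weakly in $L^2_{\rm loc}$ to $u'$, $\db u'$ and $\db^tu'$. The limits are square integrable for $h$.

Let $v\in\D(\db_{\max})$ for $h$. By (a) and completeness, $\langle u_\eps,\db v\rangle_\eps=\langle\db^t_\eps u_\eps,v\rangle_\eps$. Again by (a), the contribution to either side from outside a large compact set is small, uniformly in $\eps$. Passing to the limit shows that $u'\in\D((\db_{\max})^*)=\D(\db^t_{\min})$. Thus $u'\in\D(A)$ and $(A+i)u'=\varphi$, so that $u'=u$.

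Finally, apply \eqref{geps} to $u_\eps$ and use weak lower semicontinuity on compact sets. This gives $\|\db(*u)\|\le C\|\varphi\|$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The \emph{first point} follows from Propositions \ref{max} and \ref{weyl}, because $\overline{\mathfrak d}\subset\db_{\max}$.

For the \emph{second point}, $*$ is an isometry from $(m,q)$-forms to $(m-q,0)$-forms and it preserves supports. Propositions \ref{gaffney} and \ref{max} therefore give (H) on $\D(\db_{\max})\cap\D(\db^t_{\min})$. Proposition \ref{weyl} then applies.

For the \emph{third point} it suffices, by duality, to treat the absolute extension. Degree $q=0$ is covered by the first point. Degree $q=2$ is dual to the relative extension for $(2-p,0,E^*)$, which is also covered by the first point. By the Hodge decomposition, the nonzero spectrum in degree $q=1$ is the union, with multiplicities, of the nonzero spectra in degrees $0$ and $2$.

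It remains to show that the kernel in degree $1$ is finite dimensional. By \eqref{nash}, regard an element $u$ of this kernel as an $F$-valued $(2,1)$-form. By (a) and (b) it is square integrable and $\db$-closed on $(M,g)$. If its class in the finite dimensional space $H^1(M,K_M\otimes F)$ vanishes, then $u=\db v$ for an $L^2$ form $v$ of type $(2,0)$ on $M$. By (a), $v\in\D(\db_{\max})$ on $\reg(X)$. Since $u$ is orthogonal to the range of $\db_{\max}$, we get $u=0$.
\end{proof}

\section{Applications}

\subsection{Hermitian complex spaces}

\begin{cor}\label{heat}
Let $L$ be any of the operators in Theorems \ref{A} and \ref{B}, and let $A$ be the coefficient of $\lambda^m$ in its Weyl law. Then $e^{-tL}$ is of trace class and, as $k\to\infty$ and $t\to0$,
$$\lambda_k=(k/A)^{\frac1m}\big(1+O(k^{-\frac1{2m}})\big),\qquad\Tr e^{-tL}=m!\,A\,t^{-m}+O(t^{\frac12-m}).$$
\end{cor}

\begin{proof}
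Invert the Weyl law, and use $\Tr e^{-tL}=t\int_0^\infty e^{-t\lambda}\cN_L(\lambda)\,d\lambda$.
\end{proof}

\begin{rem}
The remainder in \eqref{W} is optimal in every bidegree. On $\C\mathbb P^m$ the eigenvalues on forms lie in finitely many quadratic sequences \cite{IT}, so only $O(\lambda^{1/2})$ distinct ones lie below $\lambda$. Hence $\cN_L$ has jumps of size at least $c\lambda^{m-1/2}$ at arbitrarily large $\lambda$.
\end{rem}

The next corollary answers, for arbitrary singularities, an existence question recalled in the introductions of \cite{Be1,Be3}.

\begin{cor}
The operator $d+d^t$ on $\reg(X)$ has a self-adjoint extension with discrete spectrum, and so does $\db+\db^t$ on $(p,\bullet)$-forms for every $p$. For $p=m$ one can take $\db_{\max}+\db^t_{\min}$, and for $p=0$ one can take $\db_{\min}+\db^t_{\max}$. Moreover, for every resolution $M$ and every $t>0$,
$$\chi(M,K_M)=\sum_{q=0}^m(-1)^q\Tr e^{-t\Delta_{\db,m,q,\mathrm{abs}}}.$$
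\end{cor}

\begin{proof}
Let $A$ be the minimal extension of one of these operators. By Theorem \ref{A}, the inclusion $\D(A)\hookrightarrow L^2$ is compact. So $\ker A$ is finite dimensional and the range $\mathcal R\subset H:=(\ker A)^\perp$ is closed. The inverse $A^{-1}:\mathcal R\to H$ is compact and symmetric. Let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal R$, and put
$$G=A^{-1}\Pi+\big((1-\Pi)A^{-1}\Pi\big)^*.$$
This operator on $H$ is compact and self-adjoint, and it extends $A^{-1}$. Its range is dense, so it is injective. Then $0\oplus G^{-1}$ is the required extension.

The assertions for $p=m$ and $p=0$ follow from Theorem \ref{B} and duality. In the last formula the nonzero eigenvalues cancel. The kernels are isomorphic to $H^q(M,K_M)$ by \cite{PS,Ru2}.
\end{proof}

\subsection{Smooth projective varieties}

Theorem \ref{uniform} also extends to forms the uniform eigenvalue bounds known for functions \cite{Gr2,LT}.

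\begin{cor}
Given $N$ and $d$, there is a constant $C$ with the following property. For every smooth $Y\subset\C\mathbb P^N$ of dimension $m$ and degree $\le d$, the Hodge--de Rham Laplacian of the Fubini--Study metric has at most $C(1+\lambda)^m$ eigenvalues in $[0,\lambda]$, counting all degrees.
\end{cor}

\begin{proof}
In the standard affine charts, the rescaled pieces of these varieties belong to a semialgebraic family. Theorem \ref{uniform} and Proposition \ref{inv} bound $\nu(Y\cap B,\Lambda r^{-2})$ uniformly for all balls $B$ of small radius $r$. The volume of $Y$ is bounded in terms of $d$. By Lelong's lower volume bound, $Y$ is covered with bounded overlap by $O(r^{-2m})$ such balls. Apply \eqref{cut} with $r=c(1+\lambda)^{-1/2}$.
\end{proof}

\subsection{Hermitian pseudometrics}

The leading term can also be identified in the setting of \cite[Th. 0.1, Th. 0.2]{Be1}. There $(M,g)$ is a compact Hermitian manifold, $E$ is a Hermitian holomorphic bundle on $M$, and $h$ is a semidefinite Hermitian product. The set $A_h$ where $h$ is definite is assumed to be dense, and parabolic for $g$.

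\begin{cor}
For every closed extension $\overline{\mathfrak d}$ of $\db$ on $E$-valued $(m,0)$-forms on $(A_h,h)$,
$$\lim_{\lambda\to\infty}\lambda^{-m}\cN_{\overline{\mathfrak d}^*\overline{\mathfrak d}}(\lambda)=\rk(E)\,a_m\vol_h(A_h).$$
\end{cor}

\begin{proof}
Apply Bei's comparison $\gamma\lambda_k\geq\mu_k$ to the Hermitian metric $h+\eps g$ on $M$. By (a), one may take $\gamma=1$. Weyl's law on $M$ then bounds the upper limit by $\rk(E)a_m\vol_{h+\eps g}(M)$, and we let $\eps\to0$. Proposition \ref{local} and Fatou's lemma bound the lower limit.
\end{proof}

\end{document}
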